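\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\title{One parity lemma for the hardness of packing common bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi and Schwarcz proved that partitioning the ground set of two matroids into common bases is hard in two senses. It takes exponentially many independence queries, and it is NP-complete for a partition matroid and an explicitly represented linear matroid. Both statements hold already for partitions into two bases.

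We derive both from one elementary lemma on the parity of transversals. In large rank the lemma gives the query bound directly, on an instance that we attribute to H\"orsch, Imolay, Mizutani, Oki and Schwarcz. In rank three it describes the graph $K_4$ and gives a reduction from \textsc{NAE-3SAT} with a single gadget. The NP-completeness of \textsc{NAE-3SAT} is the only theorem used without proof, and the query bound does not depend on it.
\end{abstract}

\section{Introduction}\label{sec:intro}

A common basis of two matroids can be found efficiently \cite{edmonds1970}, and so can a partition of one matroid into bases \cite{edmondsfulkerson}. It is natural to ask for both at once, that is, for a partition into common bases. This question has a good answer for arborescences \cite{edmonds1973} and for strongly base orderable matroids \cite{davies}. Rota's basis conjecture \cite{huangrota} and Woodall's conjecture on dijoins \cite{woodall} can also be phrased in terms of disjoint common bases.

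In \textsc{PartitionIntoCommonBases}, the input consists of two matroids $M_1$ and $M_2$ on a set $S$, and we have to decide whether $S$ is a disjoint union of common bases. A proposed partition is easy to check, so hardness of deciding implies hardness of finding one. The main theorem of B\'erczi and Schwarcz \cite{bs} says that exponentially many independence queries are needed. We prove it in the following form.

\begin{restatable}{theorem}{OracleTheorem}\label{thm:oracle}
Let $r\geq 3$ be odd. Every deterministic algorithm for \textsc{PartitionIntoCommonBases} makes at least $2^{r-1}$ independence queries on some instance with $2r$ elements. This holds even if both matroids have rank $r$ and $M_2$ is a fixed partition matroid with classes of size two.
\end{restatable}

On such instances, covering by two common independent sets, packing two common bases and packing two common spanning sets are the same problem, so the bound applies to all three.

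The second theorem of \cite{bs} gives NP-complete special cases, including one in which $M_1$ is given by a matrix, $M_2$ is a partition matroid, and the partition has two parts. B\'erczi, Cs\'aji and Kir\'aly \cite{bck} and, independently, H\"orsch, Kaiser and Kriesell \cite{hkk} showed that $M_1$ may be taken to be graphic. We prove this stronger version.

\begin{restatable}{theorem}{LinearTheorem}\label{thm:linear}
\textsc{PartitionIntoCommonBases} is NP-complete when $M_1$ is the graphic matroid of a disjoint union of copies of $K_4$ and $M_2$ is a partition matroid with classes of size two.
\end{restatable}

The proof in \cite{bs} first shows that an auxiliary problem, partitioning into modular bases, is hard. It then reduces that problem to ours by means of chains of nine-element gadgets, direct sums and truncations. A further reduction, due to Harvey, Kir\'aly and Lau \cite{hkl}, makes one of the matroids a partition matroid. None of these steps is needed below. We do keep the idea of hiding one basis in a paving matroid, which goes back to Lov\'asz \cite{lovasz} and to Jensen and Korte \cite{jensenkorte}.

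The work closest to our proof of Theorem~\ref{thm:oracle} is that of H\"orsch, Imolay, Mizutani, Oki and Schwarcz \cite{himos}. They showed that it is hard to find a common basis of non-zero total label when the elements are labeled by $\mathbb{Z}_2$. As we recall it, they use the pair of matroids of Section~\ref{sec:oracle} and remark that it also gives a simpler proof of the theorem of \cite{bs}. Doron-Arad, Kulik and Shachnai \cite{dks} likewise cite \cite{himos} for the partitioning problem. We have not been able to check our recollection against the text, and we regard both the construction and this application as theirs. For Theorem~\ref{thm:oracle} alone, we therefore do not claim a proof that is simpler in substance than theirs. Our version only omits the group labels and checks the matroid axioms directly.

The further simplification lies in Theorem~\ref{thm:linear}, and in obtaining both theorems from the same lemma. The reductions in \cite{bck,hkk} copy truth values along a chain of $K_4$'s, and we borrow this device from them. In \cite{bck}, clauses are represented by triangles attached to the chains, and the connectivity of the resulting subgraphs has to be verified. In \cite{hkk}, a clause is represented by three edges at a vertex of a $K_4$, and a second reduction removes the classes of size one. We instead label all six edges of a $K_4$ by literals. One gadget then serves for both clauses and variables, every edge has a partner from the start, and a truth assignment gives its partition at once: true edges against false edges.

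\medskip

Section~\ref{sec:prelim} fixes the terminology. The lemma and Theorem~\ref{thm:oracle} are proved in Section~\ref{sec:oracle}, where the bound is also extended to randomized algorithms and to any number of bases. Section~\ref{sec:linear} proves Theorem~\ref{thm:linear}, and Section~\ref{sec:conclusions} closes with a question.

\section{Preliminaries}\label{sec:prelim}

We write $X+e$ for $X\cup\{e\}$, and we use a minus sign both for set difference and for removing one member. A \textbf{matroid} on a finite set $S$ is given by a family $\cI$ of \textbf{independent sets} such that (I1) the empty set is independent, (I2) subsets of independent sets are independent, and (I3) if $X,Y\in\cI$ and $|X|<|Y|$, then $X+e\in\cI$ for some $e\in Y-X$. The maximal independent sets are the \textbf{bases}, and their common size is the \textbf{rank}. An \textbf{independence query} asks whether a given set is independent in one of the input matroids. The greedy algorithm computes the rank of a subset with at most $|S|$ such queries, so an exponential lower bound carries over to rank queries.

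Given a partition of $S$ into \textbf{classes}, a \textbf{transversal} is a set with exactly one element in each class. The transversals are the bases of the associated \textbf{partition matroid}. The \textbf{graphic matroid} of a graph has the forests as its independent sets. It is represented over every field by the incidence matrix of any orientation of the graph.

\section{Hardness for independence oracles}\label{sec:oracle}

Let $r\geq 3$ be odd, and let $S$ consist of $r$ disjoint pairs $\{a_1,b_1\},\dots,\{a_r,b_r\}$. Call a transversal of the pairs \textbf{odd} if it contains an odd number of the elements $b_i$. Let $\cO$ be the family of the $2^{r-1}$ odd transversals. For $\cH\subseteq\cO$, define
\[
M_\cH=\bigl(S,\ \{X\subseteq S:\ |X|\leq r,\ X\notin\cH\}\bigr).
\]
Part (a) of the next lemma is a case of the standard construction of sparse paving matroids.

\begin{lemma}\label{lem:parity}
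The following statements hold.
\begin{enumerate}[(a)]
\item $M_\cH$ is a matroid of rank $r$ for every $\cH\subseteq\cO$.
\item The sets $X$ and $S-X$ are both bases of $M_\cO$ if and only if $|X|=r$ and $X$ is not a transversal.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Axioms (I1) and (I2) hold because the members of $\cH$ have size $r$. For (I3), let $X$ and $Y$ be independent with $|X|<|Y|$. If $Y-X=\{e\}$, then $X+e=Y$. Otherwise $Y-X$ has at least two elements. At most one element $e$ makes $X+e$ an odd transversal, since $e$ has to lie in the only pair missed by $X$ and is then determined by parity. Any other element of $Y-X$ can be added to $X$. The rank is $r$ because $\{a_1,\dots,a_r\}$ is independent.

(b) Let $|X|=r$. If $X$ is not a transversal, then neither is $S-X$, so both are bases. If $X$ is a transversal, then so is $S-X$, and exactly one of the two is odd because $r$ is odd.
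\end{proof}

\OracleTheorem*
\begin{proof}
Let $M_2$ be the partition matroid of the pairs. Its bases are the transversals, so the answer for $(M_\cO,M_2)$ is no by Lemma~\ref{lem:parity}(b). For each $T\in\cO$, the answer for $(M_{\cO-T},M_2)$ is yes, since $T$ and $S-T$ are common bases. These two instances differ only in whether $T$ is independent in the first matroid. Hence a correct algorithm, run on $(M_\cO,M_2)$, queries each of the $2^{r-1}$ sets $T\in\cO$.
\end{proof}

This completes the proof of the main theorem. The same instances give a little more.

\begin{corollary}\label{cor:k}
Let $k\geq 2$ and let $r\geq 3$ be odd. Deciding whether the ground set of two matroids of rank $r$ on $kr$ elements can be partitioned into $k$ common bases takes at least $2^{r-1}$ queries in the worst case. A randomized algorithm with error probability at most $1/3$ makes at least $2^{r-1}/3$ queries in expectation on some instance.
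\end{corollary}
\begin{proof}
In each of the matroids above, replace every $a_i$ by $k-1$ parallel copies. Thus a set is independent if it contains at most one copy of each element and its image in $S$ is independent. In the instance obtained from $(M_\cO,M_2)$, every common basis contains an even number of the $r$ elements $b_i$, so the answer is no. In the instance obtained from $(M_{\cO-T},M_2)$, the sets $T$ and $S-T$, together with $k-2$ copies of $\{a_1,\dots,a_r\}$, give a partition into common bases.

Only a query with image $T$ distinguishes the two instances. On the first instance, a deterministic algorithm must therefore make such a query. A randomized one must do so with probability at least $1/3$, as its acceptance probabilities on the two instances differ by at least $1/3$. Summing over $T\in\cO$ gives both bounds.
\end{proof}

\section{Hardness for explicit representations}\label{sec:linear}

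Take $K_4$ on the nodes $0,1,2,3$. For $i=1,2,3$, let $a_i$ be the edge joining $0$ and $i$, and let $b_i$ be the edge disjoint from $a_i$. The pairs are the three perfect matchings, and the four odd transversals are the four triangles. So for $r=3$ the matroid $M_\cO$ is the graphic matroid of $K_4$, and Lemma~\ref{lem:parity}(b) reads as follows.
\begin{itemize}
\item[($*$)] A red--blue edge coloring splits $K_4$ into two spanning trees if and only if exactly three edges are red and some perfect matching is monochromatic.
\end{itemize}
This property of $K_4$ is well known; see, for example, \cite{garami,hkk}.

An instance of \textsc{NAE-3SAT} is a list of clauses, each a triple of literals. A \textbf{solution} is a truth assignment under which every clause has both a true and a false literal. Deciding whether a solution exists is NP-complete \cite{schaefer}.

\LinearTheorem*
\begin{proof}
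Membership in NP is clear, and we reduce from \textsc{NAE-3SAT}. For literals $p,q,s$, let the gadget $K[p,q,s]$ be a copy of $K_4$ whose three perfect matchings carry the edge labels
\[
(p,\bar q),\qquad (q,\bar s),\qquad (s,\bar p).
\]
A truth assignment \textbf{induces} the coloring in which the edges with true labels are red and the others are blue.

\begin{claim}\label{cl:gadget}
The induced coloring splits $K[p,q,s]$ into two spanning trees if and only if the values of $p,q,s$ are not all equal.
\end{claim}
\begin{proof}
Exactly three of the labels $p,\bar p,q,\bar q,s,\bar s$ are true. The matching labeled $(p,\bar q)$ is monochromatic if and only if $p$ and $q$ have different values, and similarly for the other two. Now apply ($*$).
\end{proof}

Take a gadget $K[p,q,s]$ for each clause $(p,q,s)$. Let $x$ be a variable with $d\geq 1$ occurrences, negated or not. The clause gadgets then contain $d$ edges $u_1,\dots,u_d$ labeled $x$ and $d$ edges $v_1,\dots,v_d$ labeled $\bar x$. Add $d$ copies of $K[x,x,\bar x]$. In the $j$th copy, denote the matchings labeled $(x,\bar x)$, $(x,x)$ and $(\bar x,\bar x)$ by $\{e_j,e'_j\}$, $\{f_j,f'_j\}$ and $\{g_j,g'_j\}$, respectively. With indices taken modulo $d$, form the classes
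\[
\{e_j,e'_j\},\qquad \{g'_j,f'_{j+1}\},\qquad \{g_j,u_j\},\qquad \{f_j,v_j\}\qquad\quad (j=1,\dots,d).
\]
After this is done for every variable, each edge lies in exactly one class, and the two edges of a class have opposite labels.

Let $M_1$ be the graphic matroid of the disjoint union of the gadgets, and let $M_2$ be the partition matroid of the classes. For $m$ clauses there are $24m$ edges, and both matroids have rank $12m$. A partition into common bases is thus a red--blue coloring that splits every gadget into two spanning trees and uses both colors on every class. Call such a coloring \textbf{good}.

Suppose first that the formula has a solution. The induced coloring uses both colors on every class. By Claim~\ref{cl:gadget} it splits every gadget into two spanning trees, since the values of $x,x,\bar x$ are never all equal. Hence it is good.

Conversely, take a good coloring and a variable $x$. As $e_j$ and $e'_j$ have different colors, ($*$) shows that $f_j,f'_j$ have one color and $g_j,g'_j$ have the other. The classes $\{g'_j,f'_{j+1}\}$ then force $f_1,\dots,f_d$ to have the same color. Set $x$ to true if this color is red, and to false otherwise. By the classes $\{g_j,u_j\}$ and $\{f_j,v_j\}$, every $u_j$ has this color and every $v_j$ has the other one. So on the clause gadgets the coloring is the one induced by our assignment, and the assignment is a solution by Claim~\ref{cl:gadget}.
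\end{proof}

An oriented incidence matrix of the graph is an explicit representation of $M_1$. The second theorem of \cite{bs} follows, together with its refinement to a linear matroid and a partition matroid on a ground set whose size is twice their rank.

\section{Conclusions}\label{sec:conclusions}

Both hardness theorems of \cite{bs} rest on one fact: if the number of pairs is odd, then a transversal and its complement have different parities. The results of \cite{bs} on modular bases and parity bases concern other problems, and we neither use nor reprove them.

When $M_2$ is a known partition matroid with $r$ classes of size two and $M_1$ has rank $r$, querying all $2^r$ transversals solves the problem. In this setting Theorem~\ref{thm:oracle} is therefore tight up to a factor of two. For two arbitrary matroids on $n$ elements, we do not know whether the lower bound $2^{n/2-1}$ can be raised to $2^{n-o(n)}$, as is possible for the intersection of three matroids \cite{dks}.

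\end{document}
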